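# PING-PONG WITHOUT MALNORMALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $H$ and $K$ be quasiconvex subgroups of a negatively curved group. If the quasiconvex subgroups of $H$ are separable in $H$, then the whole of $K$ and a suitable finite index subgroup of $H$ generate a quasiconvex subgroup, whose presentation we determine. The condition on $H$ is the weakest possible. The result holds for several subgroups at once, and for stable subgroups of Morse local-to-global groups.

## Introduction

The construction of Schottky groups has a counterpart in negatively curved (that is, word hyperbolic) groups, due to Gitik. Given subgroups $G_0\le H'$ of a finitely generated group, call $H'$ *$C$-deep over $G_0$* if every element of $H'\setminus G_0$ has word length at least $C$.

**Theorem** ([Gi], Theorems 1 and 2). *Let $H$ and $K$ be quasiconvex in a negatively curved group $G$, and put $G_0=H\cap K$. For large $C$, subgroups $G_0\le H'\le H$ and $G_0\le K'\le K$ generate $H'*_{G_0}K'$ in each of the following cases:*

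1. *both $H'$ and $K'$ are $C$-deep over $G_0$;*
2. *$H$ is malnormal in $G$, $H'$ is $C$-deep over $G_0$, and $K'=K$.*

*This amalgam is quasiconvex when $H'$ and $K'$ are.*

There are versions for hyperbolic manifolds [B-C], for relatively hyperbolic groups [MP], [MP-S], [M-M], and for Anosov subgroups [De-T]. Russell, Spriano and Tran [R-S-T] extended both cases to stable subgroups of Morse local-to-global groups. Druţu, Spriano and Zbinden ([D-S-Z], Theorem A.11) weakened malnormality to almost malnormality. In the versions known to us, either both subgroups are made smaller, or the one made smaller is almost malnormal or parabolic.

An exception occurs in free groups, where every finitely generated subgroup is quasiconvex. Olshanskii [Ol] proved that if $H$ and $K$ are finitely generated of infinite index in a free group, then $\langle H',K\rangle$ has infinite index for some finite index subgroup $H'$ of $H$.

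In this paper we keep $K$ intact and assume nothing about how the conjugates of $H$ intersect. We work in Morse local-to-global groups, defined in the next section. They include negatively curved groups, CAT(0) groups and mapping class groups [R-S-T]. The reader may take $G$ to be negatively curved and read "stable" as "quasiconvex"; to our knowledge the results are new in that case too.

Our first result says exactly when an amalgam is obtained. A subgroup $A$ is *virtually contained* in $K$ if $|A:A\cap K|<\infty$. Call $k\in K\setminus H$ *obstructing* if $H\cap kHk^{-1}$ is not virtually contained in $K$.

**Theorem 1.** *Let $H$ and $K$ be stable subgroups of a Morse local-to-global group $G$, and put $G_0=H\cap K$. The obstructing elements form finitely many double cosets $G_0kG_0$. Moreover, there is a constant $C_0$ such that the following holds whenever $G_0\le K'\le K$, $G_0\le H'\le H$, and $H'$ is $C_0$-deep over $G_0$.*

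*(a) If $K'$ contains no obstructing element, then $\langle H',K'\rangle=H'*_{G_0}K'$. This group is stable if $H'$ and $K'$ are stable.*

*(b) If $K'$ contains an obstructing element and $|H:H'|<\infty$, then the natural map $H'*_{G_0}K'\to G$ is not injective.*

This contains both cases of Gitik's theorem. A sufficiently deep $K'$ misses the finitely many obstructing double cosets, and there are no obstructing elements if $H$ is almost malnormal.

Our main result deals with the case in which obstructing elements are present. Recall that a subgroup is *separable* if it is an intersection of finite index subgroups. A negatively curved group is *QCERF* if all its quasiconvex subgroups are separable. Examples are free groups, surface groups and, more generally, cubulated negatively curved groups [A], [H-W].

**Theorem 2.** *Let $K,H_1,\dots,H_n$ be stable subgroups of a Morse local-to-global group $G$, and assume that each $H_i$ is QCERF. Let $F\subset G\setminus K$ be finite, and let $H_i^\circ$ be a finite index subgroup of $H_i$ containing $H_i\cap K$. Then there are finite index subgroups $H_i'\le H_i^\circ$ such that $J=\langle K,H_1',\dots,H_n'\rangle$ has the following properties.*

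*(a) $J$ is stable, $J\cap H_i=H_i'$ for all $i$, and $J\cap F=\emptyset$.*

*(b) $J$ is the quotient of $K*H_1'*\cdots*H_n'$ by the following relations:*

- *(R1) the copies of $K\cap H_i'$ in $K$ and in $H_i'$ are identified;*
- *(R2) $kxk^{-1}=x'$, for all $i,j$ and all $k\in K$, $x\in H_i'$, $x'\in H_j'$ which satisfy this equation in $G$.*

*(c) If $K$ and all the $H_i$ have infinite index in $G$, then so does $J$.*

No residual property is required of $G$ or of $K$. If $n=1$ and $H_1$ is malnormal, then (R2) is redundant and $J$ is Gitik's amalgam. In a mapping class group the stable subgroups are the convex cocompact ones [Du-T]. So there the theorem applies to any convex cocompact $K$ and any virtually free convex cocompact subgroups $H_i$.

One would like to drop the separability hypothesis, or to allow all sufficiently deep subgroups as in Theorem 1. Neither is possible.

**Theorem 3.** *For a negatively curved group $H$ the following are equivalent.*

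*(a) $H$ is QCERF.*

*(b) Whenever $H$ and $K$ are quasiconvex subgroups of a negatively curved group $G$, there is a finite index subgroup $H'\le H$ such that $\langle H',K\rangle$ is quasiconvex in $G$.*

A negatively curved group which is not residually finite is constructed in the recent preprint [OAI]. Such a group fails (a), and therefore fails (b). Our proofs do not use [OAI].

**Proposition 4.** *There are quasiconvex subgroups $H$ and $K$ of a negatively curved group, with $H$ free and $H\cap K=1$, such that every finite index subgroup of $H$ contains a finite index subgroup $H'$ for which $\langle H',K\rangle$ is not quasiconvex.*

The case $K=1$ of Theorem 2 is a virtual amalgamation theorem for any number of subgroups.

**Corollary 5.** *Let $H_1,\dots,H_n$ be QCERF quasiconvex subgroups of a negatively curved group. They have finite index subgroups $H_i'$ which generate a quasiconvex subgroup, isomorphic to the free product of the $H_i'$ with the two copies of each $H_i'\cap H_j'$ identified.*

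The next statement was proved for free groups in [Ol]. For actions in which the cyclic subgroups have finite orbits, see [Ch].

**Corollary 6.** *Every infinite negatively curved group $G$ acts transitively on an infinite set in such a way that each QCERF quasiconvex subgroup of infinite index has only finite orbits. If $G$ is QCERF, this applies to all quasiconvex subgroups of infinite index.*

The paths used for Theorem 1 are those of [Gi] and [R-S-T]; the new point is the estimate in Lemma 7. Lemma 9 is a relative form of the finite height argument of [G-M-R-S]. To prove Theorem 2 we amalgamate $K$ successively with intersections of conjugates of the $H_i$, starting with the smallest ones. This order is borrowed from the inductions on height in Dehn filling arguments, as in [A-G-M] and [B-R-R]. We do not treat relatively quasiconvex subgroups with infinite parabolic subgroups, so our results do not subsume those of [MP], [MP-S] and [M-M].

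## Proofs of the Results

Fix a finite generating set of $G$. Let $d$ be the metric on the Cayley graph, and let $|g|=d(1,g)$. We write $[x,y]$ for a geodesic from $x$ to $y$, and $N_r(A)$ for the closed $r$-neighborhood of $A$. Edge paths are parametrized by length. A $(\lambda,\epsilon)$-quasigeodesic is a map $p$ from an interval such that
$$|s-t|/\lambda-\epsilon\le d(p(s),p(t))\le\lambda|s-t|+\epsilon .$$
Given a function $M$, called a gauge, a quasigeodesic is *$M$-Morse* if each of its subpaths is at Hausdorff distance at most $M(\lambda,\epsilon)$ from every $(\lambda,\epsilon)$-quasigeodesic with the same endpoints.

**Definition** ([R-S-T], [Du-T]). The group $G$ is *Morse local-to-global* if for all $M,\lambda_0,\epsilon_0$ there are $R,M',\lambda,\epsilon$ with the following property. If all restrictions of a path to intervals of length at most $R$ are $M$-Morse $(\lambda_0,\epsilon_0)$-quasigeodesics, then the path is an $M'$-Morse $(\lambda,\epsilon)$-quasigeodesic.

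A subgroup $H$ is *stable*, with parameters $(M,\mu)$, if every geodesic with endpoints in $H$ is $M$-Morse and lies in $N_\mu(H)$.

For a left coset $Y=gA$, let $G_Y=gAg^{-1}$ be its stabilizer. We take $\mu$ and $\delta$ to be integers throughout. We use three standard facts.

**(F1)** ([Co], Lemmas 2.2 and 2.3; [R-S-T], Section 2.) For every $M$ there are $\delta$ and $M'$ such that a geodesic triangle or quadrilateral with all sides but one $M$-Morse is $\delta$-slim, and all its sides are $M'$-Morse. Also, a geodesic joining the endpoints of an $M$-Morse $(\lambda,\epsilon)$-quasigeodesic is Morse, with gauge depending only on $M,\lambda,\epsilon$.

**(F2)** ([Du-T], [Tr].) Stable subgroups are negatively curved and undistorted. Stability is preserved by conjugation, finite intersections and commensurability. A stable subgroup contained in a stable subgroup $H$ is quasiconvex in $H$.

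**(F3)** ([Hr], Proposition 9.4.) For left cosets $Y,Y'$ of any two subgroups and any $r$, there is $r'$ such that $N_r(Y)\cap N_r(Y')\subset N_{r'}(G_Y\cap G_{Y'})$.

By (F3), a subgroup is virtually contained in $K$ if and only if it lies in a bounded neighborhood of $K$.

*Proof of Theorem 1.* For later use we fix a finite family $\mathcal E$ of stable subgroups which includes $H$ and the trivial subgroup. For the present theorem $\mathcal E=\{1,H\}$ is enough. Let $(M,\mu)$ be common stability parameters for $K$ and the members of $\mathcal E$.

Call a coset $Y=kE$, with $k\in K$ and $E\in\mathcal E$, *transverse* if $H\cap G_Y$ is virtually contained in $K$. Left multiplication by $G_0$ permutes the transverse cosets. Every singleton in $K$ is transverse, and so is $kH$ whenever $k\in K\setminus G_0$ is not obstructing.

Suppose that $K'$ contains no obstructing element and that $H'$ is $C$-deep over $G_0$. By a *reduced word* we mean a product
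$$w=h_1k_1h_2\cdots k_{m-1}h_m,\qquad m\ge1,\quad h_j\in H'\setminus G_0,\quad k_j\in K'\setminus G_0 .$$
Write $h_j=a_ju_jb_j$, where $a_j,b_j\in G_0$ and $u_j$ is a shortest element of $G_0h_jG_0$. Then $u_j\in H'\setminus G_0$, so $|u_j|\ge C$. Let $y$ and $y'$ be elements of transverse cosets, and put
$$x_0=y^{-1}a_1,\qquad x_j=b_jk_ja_{j+1}\ \ (0<j<m),\qquad x_m=b_my'.$$
Let $p=q_0p_1q_1\cdots p_mq_m$ be the path from $y$ to $wy'$ in which $q_j$ is a geodesic representing $x_j$ and $p_j$ is a geodesic representing $u_j$.

The elements $x_0^{-1}$ and $x_m$ lie in transverse cosets. For $0<j<m$, so do $x_j^{-1}$ and $x_ju_{j+1}$. Each of $u_j$ and $u_j^{-1}$ is shortest in its right $G_0$-coset. Hence Lemma 7 (below) gives
$$|x_0u_1|\ge|x_0|+|u_1|-c,\qquad |u_mx_m|\ge|u_m|+|x_m|-c,$$
and, for $0<j<m$,
$$|u_jx_ju_{j+1}|\ge|u_j|+|x_ju_{j+1}|-c\ge|u_j|+|x_j|+|u_{j+1}|-2c .$$
Thus each of the paths $q_0p_1$, $p_jq_jp_{j+1}$, $p_mq_m$ is at most $2c$ longer than the distance between its endpoints. The same is then true of their subpaths, so they are $(1,2c)$-quasigeodesics.

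These paths are also uniformly Morse. Indeed, $q_0$ and $q_m$ are uniformly Morse by (F1), because $x_0^{-1}$ and $x_m$ lie in sets $KE$ with $E\in\mathcal E$. The other sides of $p$ are $M$-Morse. By (F1) again, the endpoints of any subpath of one of our paths are joined by an $M_1$-Morse geodesic, for a uniform gauge $M_1$. So the subpath is at Hausdorff distance at most $M_1(1,2c)+M_1(\lambda',\epsilon')$ from any $(\lambda',\epsilon')$-quasigeodesic with the same endpoints.

Apply the local-to-global property to this gauge and the constants $(1,2c)$, obtaining $R,M_2,\lambda,\epsilon$. These depend only on $H$, $K$ and $\mathcal E$. Choose $C_0>\max(R,\lambda\epsilon)$, and let $C\ge C_0$. Since every $p_j$ is longer than $R$, a subpath of $p$ of length at most $R$ lies in one of the paths just considered. Therefore $p$ is an $M_2$-Morse $(\lambda,\epsilon)$-quasigeodesic. In particular,
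$$d(y,wy')\ \ge\ \frac{d(y,a_1)+C}{\lambda}-\epsilon\ >\ 0. \tag{1}$$
Note that $a_1$ does not depend on $y$ or $y'$.

Every element of $H'*_{G_0}K'$ outside $K'$ has the form $kwk'$, with $k,k'\in K'$ and $w$ a reduced word. Let $g$ be its image in $G$. Taking $y=k^{-1}$ and $y'=k'$ in (1), we get
$$|g|\ge C/\lambda-\epsilon>0. \tag{2}$$
So the amalgam embeds in $G$.

The translate $kp$ is an $M_2$-Morse $(\lambda,\epsilon)$-quasigeodesic from $1$ to $g$ whose sides represent elements of $H'$ and $K'$. If these two subgroups are stable, then $kp$ lies in a neighborhood of $\langle H',K'\rangle$ whose radius is independent of $g$. Every geodesic $[1,g]$ is uniformly Morse by (F1), and lies within $\nu=M_2(1,0)$ of $kp$. Geodesics from $1$ to elements of $K'$ are controlled by the stability of $K'$. This proves (a).

For (b), let $k\in K'$ be obstructing. The group $H'\cap kH'k^{-1}$ has finite index in $H\cap kHk^{-1}$, so it contains an element $h\notin K$. Write $h=kh'k^{-1}$ with $h'\in H'$. Then $h'\notin K$, and $h^{-1}kh'k^{-1}$ is a nontrivial element of the amalgam which maps to $1$.

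Finally, the pairs $(H,kH)$ and $(H,k'H)$, with $k,k'\in K$, lie in the same $K$-orbit exactly when $k'\in G_0kG_0$. So Lemma 9 (below), applied to the sets $\{H,kH\}$, shows that the obstructing elements form finitely many double cosets. $\square$

**Lemma 7.** *In the notation above, there is a constant $c$, depending only on $H$, $K$ and $\mathcal E$, such that*
$$d(u,y)\ge|u|+|y|-c$$
*whenever $u\in H$ is a shortest element of $G_0u$ and $y$ lies in a transverse coset.*

*Proof.* Let $Y=kE$ be a transverse coset containing $y$. The geodesics $[1,k]$ and $[k,y]$ are $M$-Morse and lie in $N_\mu(K)$ and $N_\mu(Y)$ respectively. Applying (F1) twice, we see that the triangles with vertices $1,k,y$ and $1,u,y$ are $\delta$-slim, where $\delta$ depends only on $M$. Put $r=\mu+2\delta$. Then every vertex of $[1,u]$ lies in
$$N_\delta([u,y])\cup N_r(K)\cup N_r(Y).$$
Let $z_t$ be the vertex of $[1,u]$ at distance $t$ from $1$. It lies in $N_\mu(H)$. Since $d(u,G_0)=|u|$, we also have $d(z_t,G_0)=t$.

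By (F3) there is a positive integer $a$ such that $N_r(H)\cap N_r(K)\subset N_{a-1}(G_0)$. Only finitely many transverse cosets $Z$ meet the ball $N_{a+r}(1)$. For each of them, $N_r(H)\cap N_r(Z)$ lies in a bounded neighborhood of $H\cap G_Z$, by (F3). By transversality it then lies in a bounded neighborhood of $G_0$. So there is an integer $b\ge a$ such that
$$N_r(H)\cap N_r(Z)\subset N_{b-1}(G_0)$$
for all these $Z$. The numbers $a$ and $b$ are independent of $u$, $y$ and $Y$.

Suppose that $|u|\ge b$. Neither $z_a$ nor $z_b$ lies in $N_r(K)$. If $z_a\in N_r(Y)$, then $Y$ is one of the cosets $Z$, and so $z_b\notin N_r(Y)$. Hence at least one of $z_a,z_b$ lies in $N_\delta([u,y])$, and $d(1,[u,y])\le b+\delta$. This last inequality is obvious if $|u|<b$. It follows that $|u|+|y|\le d(u,y)+2(b+\delta)$. $\square$

We need three more consequences of the proof of Theorem 1.

**Lemma 8.** *In the notation above, suppose that there are no obstructing elements, and take $K'=K$. Let $F\subset G\setminus K$ be finite. If $C$ is large enough, then for every stable $H'\le H$ which is $C$-deep over $G_0$, the group $P=\langle H',K\rangle$ has the following properties.*

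*(i) $P\cap F=\emptyset$.*

*(ii) If $w$ is a reduced word and $Y,Y'$ are transverse cosets, then $Y\cap wY'=\emptyset$ and $G_Y\cap G_{wY'}$ is finite.*

*(iii) If $H$ and $K$ have infinite index in $G$, then so does $P$.*

*Proof.* Part (i) follows from (2), and the disjointness in (ii) follows from (1). Fix $y\in Y$ and $z\in wY'$. For $g\in G_Y\cap G_{wY'}$, inequality (1) gives
$$d(y,z)=d(gy,gz)\ge d(gy,a_1)/\lambda-\epsilon .$$
Only finitely many $g$ satisfy this, which proves (ii).

Since $P$ is negatively curved, (iii) is automatic unless $G$ is negatively curved. So assume that all geodesic triangles are $\delta$-slim. By [Mi], Corollary 1, $G$ is not a finite union of translates of products of quasiconvex subgroups of infinite index. Hence there is $x\in G$ with
$$d(x,KH)>\mu+\nu+3\delta .$$
Take $C$ so large that $C/\lambda-\epsilon>|x|+\nu+3\delta$, and suppose that $P$ has finite index.

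As $G$ is infinite, $x$ lies on a bi-infinite geodesic. Approximate two distant points of this geodesic, on opposite sides of $x$, by elements $g_1,g_2\in P$. Then $x\in N_{2\delta}([g_1,g_2])$, so $x\in N_{3\delta}([1,g])$ for some $g\in\{g_1,g_2\}$. By the choice of $x$ we have $g\notin K$. Therefore $x$ is within $\nu+3\delta$ of a point $v$ of the quasigeodesic $kp$ from $1$ to $g$.

The first two sides of $kp$ lie in $N_\mu(KH)$, so $v$ comes after them. The second side has length at least $C$, so $|v|\ge C/\lambda-\epsilon$. This contradicts $|v|\le|x|+\nu+3\delta$. $\square$

Now let $H_1,\dots,H_n$ be stable subgroups, and let $\Omega$ be the disjoint union of the $G$-sets $G/H_i$. For a subgroup $J$, put
$$\Omega_J=\{gH_i: g\in J,\ 1\le i\le n\}.$$
For a finite nonempty set $\sigma\subset\Omega$, put $G_\sigma=\bigcap_{Y\in\sigma}G_Y$. We call $\sigma$ *$J$-essential* if $\sigma\subset\Omega_J$ and $G_\sigma$ is not virtually contained in $J$. In that case $G_\sigma$ is infinite. Let $e(J)$ be the number of $J$-orbits of $J$-essential sets.

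**Lemma 9.** *If $J$ is stable, then $e(J)$ is finite.*

*Proof.* Let $(M,\mu)$ be common stability parameters for $J$ and the $H_i$, and let $\delta$ be given by (F1). Let $\sigma$ be $J$-essential, and choose $k_Y\in Y\cap J$ for each $Y\in\sigma$. There is $g\in G_\sigma$ such that
$$d(g,J)>|k_Y|+\mu+2\delta+1\quad\text{for all }Y\in\sigma .$$
Choose a vertex $z\in[1,g]$ with $d(z,J)=\mu+\delta+1$.

For each $Y\in\sigma$, the geodesics $[1,k_Y]$, $[k_Y,gk_Y]$ and $g[k_Y,1]$ are $M$-Morse, the second because its endpoints lie in $Y$. So $z$ is within $\delta$ of one of them. The first is excluded by the choice of $z$, and the third by the choice of $g$. Hence $d(z,Y)\le\mu+\delta$.

Thus some $J$-translate of $\sigma$ consists of cosets which meet the ball of radius $2\mu+2\delta+1$ about $1$. There are only finitely many such cosets. $\square$

*Proof of Theorem 2.* Call a stable subgroup $J\ge K$ *admissible* if it satisfies the following conditions.

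- **(A1)** $J\cap F=\emptyset$, and $J$ has infinite index if $K$ and all the $H_i$ do.
- **(A2)** Every finite nonempty $\tau\subset\Omega_J$ with $G_\tau$ infinite has a $J$-translate contained in $\Omega_K$.
- **(A3)** $J\cap H_i\le H_i^\circ$ for all $i$.
- **(A4)** $J$ is generated by $K$ and the groups $J\cap H_i$. Any homomorphisms $f_0:K\to Q$ and $f_i:J\cap H_i\to Q$ to a group $Q$ which respect (R1) and (R2), with $J\cap H_i$ in place of $H_i'$, extend to a homomorphism $J\to Q$.

The group $K$ is admissible. If $J$ is admissible and $e(J)=0$, then no singleton $\{H_i\}$ is $J$-essential. So $H_i'=J\cap H_i$ has finite index in $H_i$, and the theorem follows. By Lemma 9, it is therefore enough to construct, from an admissible $J$ with $e(J)>0$, an admissible $J^+$ with $e(J^+)<e(J)$.

*Step 1. Construction of $J^+$.* By Lemma 9 the $J$-essential sets have bounded size. Choose one, $\sigma$, which is maximal under inclusion. By (A2) we may assume that $\sigma\subset\Omega_K$. Let $L$ be the setwise stabilizer of $\sigma$ in $G$, and put $L_0=L\cap J$. The group $G_\sigma$ has finite index in $L$, so $L$ is stable by (F2). If all the $H_i$ have infinite index in $G$, so does $L$.

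We shall apply Theorem 1 and Lemma 8 with $(L,J)$ in place of $(H,K)$, and with $\mathcal E=\{1,L,H_1,\dots,H_n\}$.

If $Y\in\Omega_J\setminus\sigma$, then $\sigma\cup\{Y\}$ is not $J$-essential. So $G_\sigma\cap G_Y$ is virtually contained in $J$, and hence so is $L\cap G_Y$. Thus *every member of $\Omega_J\setminus\sigma$ is transverse*.

If $k\in J\setminus L_0$, then $k\sigma\ne\sigma$, so there is $Y\in k\sigma\setminus\sigma$. This $Y$ is transverse, and $kLk^{-1}$ is virtually contained in $G_Y$. Hence $L\cap kLk^{-1}$ is virtually contained in $J$. Thus *there are no obstructing elements*.

Let $C$ be large enough for Theorem 1 and Lemma 8. For $Y\in\sigma$, the group $J\cap G_\sigma$ is quasiconvex in $G_Y$ by (F2), and $G_Y$ is QCERF. So $J\cap G_\sigma$ is separable in $G_Y$, hence in $G_\sigma$, and hence in $L$. It has finite index in $L_0$, so $L_0$ is separable in $L$. Consequently there is a finite index normal subgroup $N$ of $L$ such that $L'=NL_0$ is $C$-deep over $L_0$.

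For $Y=gH_i$ with $g\in J$, put $G_Y^\circ=gH_i^\circ g^{-1}$. By (A3) this does not depend on the choice of $g\in J\cap Y$. Making $N$ smaller, we may assume that $N\le G_Y^\circ$ for all $Y\in\sigma$. In particular $N\le G_\sigma$.

The group $L'$ is stable. By Theorem 1,
$$J^+=\langle J,L'\rangle=J*_{L_0}L'$$
is stable, and by Lemma 8(i) and (iii) it satisfies (A1).

*Step 2. Subtrees of the Bass–Serre tree.* Let $T$ be the tree of this amalgam, with vertices $gJ$ and $gL'$ and edges $gL_0$, for $g\in J^+$. For $Y\in\Omega_{J^+}$, let $T_Y$ be the subgraph spanned by the vertices $gJ$ with $Y\in g\Omega_J$ and the vertices $gL'$ with $Y\in g\sigma$. It is nonempty, and $T_{gY}=gT_Y$ for $g\in J^+$. Since $L'$ preserves $\sigma\subset\Omega_J$, if $T_Y$ contains a vertex $gL'$ then it contains all the neighbors of that vertex.

We claim that *each $T_Y$ is connected, and $T_Y\cap T_{Y'}\ne\emptyset$ whenever $G_Y\cap G_{Y'}$ is infinite*.

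Suppose that $U$ and $U'$ are disjoint components of $T_Y$ and $T_{Y'}$ respectively, where possibly $Y=Y'$. Consider the shortest path in $T$ from $U$ to $U'$. Its second vertex is not in $T_Y$, and its penultimate vertex is not in $T_{Y'}$. By the remark about neighbors, both of its ends are of the form $gJ$. After translating by an element of $J^+$, we may assume that its vertices are
$$J,\quad L',\quad h_1J,\quad h_1k_1L',\quad\dots,\quad wL',\quad wJ,$$
where $w=h_1k_1\cdots k_{m-1}h_m$ with $h_j\in L'\setminus L_0$ and $k_j\in J\setminus L_0$.

As $J\in T_Y$ and $L'\notin T_Y$, we have $Y\in\Omega_J\setminus\sigma$. Likewise $w^{-1}Y'\in\Omega_J\setminus\sigma$. Both cosets are transverse by Step 1. By Lemma 8(ii), $Y\ne Y'$ and $G_Y\cap G_{Y'}$ is finite. This proves both parts of the claim.

*Step 3. Condition (A2), and $e(J^+)<e(J)$.* Let $\tau\subset\Omega_{J^+}$ be finite and nonempty, with $G_\tau$ infinite. By Step 2 the subtrees $T_Y$, for $Y\in\tau$, intersect pairwise. So they have a common vertex, which by the remark about neighbors can be taken of the form $gJ$. Then $g^{-1}\tau\subset\Omega_J$. Together with (A2) for $J$, this gives (A2) for $J^+$.

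If $\tau$ is $J^+$-essential, then $g^{-1}\tau$ is $J^+$-essential and lies in $\Omega_J$, so it is $J$-essential. It is not a $J$-translate of $\sigma$, because $G_\sigma$ is virtually contained in $J^+$. Hence $e(J^+)<e(J)$.

*Step 4. Condition (A3).* Fix $i$, and regard $H_i$ as a point $Y$ of $\Omega$. We show that
$$J^+\cap H_i=\big\langle\,J\cap H_i,\ \ gNg^{-1}\ \ (g\in J,\ g^{-1}Y\in\sigma)\,\big\rangle. \tag{3}$$
Let $S$ be the right-hand side. For $g$ as in (3) we have $N\le G^\circ_{g^{-1}Y}=g^{-1}H_i^\circ g$. So $S\le J^+\cap H_i^\circ$, and (3) will imply (A3).

The group $J^+\cap H_i$ preserves the tree $T_Y$, which contains the vertex $J$. A vertex of $T_Y$ at distance two from $J$ has the form $g\ell J$, with $g\in J$, $g^{-1}Y\in\sigma$ and $\ell\in L'$. Since $L'=NL_0$, we may take $\ell\in N$. Then $g\ell J=(g\ell g^{-1})J$ lies in the $S$-orbit of $J$. As $T_Y$ is connected and $S$-invariant, induction on distance shows that every vertex of $T_Y$ of the form $g'J$ lies in this orbit.

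So for $h\in J^+\cap H_i$ there is $s\in S$ with $hJ=sJ$. Then $s^{-1}h\in J\cap H_i\le S$, which proves (3).

*Step 5. Condition (A4).* Since $\sigma\subset\Omega_K$, the group $N$ lies in $k(J^+\cap H_i)k^{-1}$ for some $k\in K$ and some $i$. As $J^+=\langle J,N\rangle$, the assertion about generators follows.

Let $f_0:K\to Q$ and $f_i:J^+\cap H_i\to Q$ respect the relations. By (A4) for $J$, their restrictions extend to a homomorphism $f:J\to Q$. For $Y=gH_i$ with $g\in J$, define a homomorphism
$$f_Y:J^+\cap G_Y\to Q,\qquad f_Y(x)=f(g)\,f_i(g^{-1}xg)\,f(g)^{-1}.$$
Because $f=f_i$ on $J\cap H_i$, this does not depend on the choice of $g\in J\cap Y$, and $f_Y=f$ on $J\cap G_Y$. Moreover,
$$f_{gY}(gxg^{-1})=f(g)f_Y(x)f(g)^{-1}\qquad(g\in J,\ x\in J^+\cap G_Y). \tag{4}$$

If $Y=kH_i$ and $Y'=k'H_j$ with $k,k'\in K$, then the relations (R2) with conjugating element $k'^{-1}k$ say that $f_Y=f_{Y'}$ on $J^+\cap G_Y\cap G_{Y'}$. Since $\sigma\subset\Omega_K$, all the maps $f_Y$ with $Y\in\sigma$ therefore restrict to the same homomorphism $\varphi:N\to Q$.

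The group $L_0$ permutes $\sigma$, so (4) gives $\varphi(gxg^{-1})=f(g)\varphi(x)f(g)^{-1}$ for $g\in L_0$ and $x\in N$. Also $\varphi=f$ on $N\cap L_0$. Hence $xg\mapsto\varphi(x)f(g)$ is a well-defined homomorphism on $L'=NL_0$, and it agrees with $f$ on $L_0$. We obtain a homomorphism
$$f^+:J^+=J*_{L_0}L'\to Q$$
which extends $f$ and $\varphi$.

It remains to check that $f^+=f_i$ on the generators in (3). This is clear on $J\cap H_i$. For $Y=H_i$, $g$ as in (3) and $x\in N$, equation (4) gives
$$f^+(gxg^{-1})=f(g)f_{g^{-1}Y}(x)f(g)^{-1}=f_Y(gxg^{-1})=f_i(gxg^{-1}).$$
Thus $J^+$ is admissible, and the proof is complete. $\square$

For the next two proofs, fix a negatively curved group $A$ with a subgroup $B=\langle b_1,b_2\rangle$ which is not quasiconvex. Such pairs are provided by [Ri]. Cyclic subgroups are quasiconvex, so $1,b_1,b_2$ are distinct. Recall that a finitely generated subgroup of a negatively curved group is quasiconvex exactly when it is undistorted.

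*Proof of Theorem 3.* Theorem 2 shows that (a) implies (b).

Suppose that $H$ has a quasiconvex subgroup $S$ which is not separable. Choose $h\in H\setminus S$ lying in every finite index subgroup of $H$ that contains $S$. Put
$$G=H*A,\qquad K=\langle S,\ b_1,\ hb_2h^{-1}\rangle .$$
Then $G$ is negatively curved, and $H$ and $A$ are quasiconvex in $G$.

Take a reduced word in $S*\langle b_1\rangle*h\langle b_2\rangle h^{-1}$ and read it in $H*A$. Between two consecutive $A$-syllables there is one of the elements $s$ or $h^{-1}sh$ with $s\in S\setminus\{1\}$, or $sh$ or $h^{-1}s$ with $s\in S$. None of these is trivial. So the $A$-syllables survive in the normal form, and the length of each element $s$ changes by at most $2|h|$. Since $S$, $\langle b_1\rangle$ and $\langle b_2\rangle$ are undistorted, $K$ is undistorted, hence quasiconvex.

Let $H'$ have finite index in $H$, and put $J=\langle H',K\rangle$. The subgroup $\langle H',S\rangle$ has finite index in $H$ and contains $S$, so it contains $h$. Therefore $B\le J\le H*B$, and $J\cap A=B$. An intersection of two quasiconvex subgroups is quasiconvex, so $J$ is not quasiconvex. $\square$

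*Proof of Proposition 4.* Put
$$G=A*\langle t\rangle,\qquad K=A,\qquad H=\langle t,\ b_1tb_1^{-1},\ b_2tb_2^{-1}\rangle ,$$
where $t$ has infinite order. Normal forms show that $H$ is free of rank three and undistorted, and that $H\cap K=1$.

Let $H^\circ$ have finite index in $H$. Choose $m\ge1$ such that $H^\circ$ contains the $m$-th powers of the three generators of $H$. Define $\theta:G\to\mathbb Z/(m+1)$ by $\theta(A)=0$ and $\theta(t)=1$. Put $H'=H^\circ\cap\ker\theta$ and $J=\langle H',K\rangle$. We have
$$\ker\theta=\langle t^{m+1}\rangle*A*tAt^{-1}*\cdots*t^mAt^{-m}.$$
The kernel of $\theta$ on $B*\langle t\rangle$ has the same description with $B$ in place of $A$, and it contains $H'$. Hence
$$J\le\langle t^{m+1}\rangle*A*tBt^{-1}*\cdots*t^mBt^{-m},$$
and so $J\cap t^mAt^{-m}\le t^mBt^{-m}$.

On the other hand, $t^m\,b_it^{-m}b_i^{-1}\in H'$ and $b_i\in K$, so $t^mb_it^{-m}\in J$ for $i=1,2$. Thus $J\cap t^mAt^{-m}=t^mBt^{-m}$. This subgroup is not quasiconvex, so neither is $J$. $\square$

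*Proof of Corollary 6.* The QCERF quasiconvex subgroups of infinite index are finitely generated, so they can be listed as $H_1,H_2,\dots$. Starting from $J_0=1$, Theorem 2 gives quasiconvex subgroups $J_0\le J_1\le J_2\le\cdots$ of infinite index such that $H_j$ is virtually contained in $J_j$.

Let $J_\infty$ be their union. If it had finite index, it would be finitely generated, and so would equal some $J_j$. Hence $G/J_\infty$ is infinite. Our list is closed under conjugation, so $H_j\cap gJ_\infty g^{-1}$ has finite index in $H_j$ for all $j$ and all $g\in G$. This says that every orbit of $H_j$ on $G/J_\infty$ is finite. The last assertion holds because a quasiconvex subgroup of a QCERF group is itself QCERF. $\square$
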